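\documentclass[12pt]{article}
\usepackage{theorem,amsfonts,amsmath}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
{\theorembodyfont{\upshape}\newtheorem{definition}[lemma]{Definition}}
{\theorembodyfont{\upshape}\newtheorem{remark}[lemma]{Remark}}

\newcommand{\ep}{\varepsilon}
\newcommand{\Proof}{\noindent\underbar{Proof}{\hskip 0.1in}}
\newcommand{\Endproof}{\hfill$\square$\medskip}
\newcommand{\R}{\mathbb{R}}
\newcommand{\rn}{\mathbb{R}^N}
\newcommand{\id}{\,{\rm d}}
\newcommand{\bd}{\partial\Omega}

\begin{document}
\title{NEUMANN HEAT KERNELS AND THE MODULUS OF CONTINUITY OF THE BOUNDARY}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find all moduli of continuity $\omega$ such that the Neumann semigroup is ultracontractive on every bounded domain in $\rn$ whose boundary is locally a graph with modulus $\omega$. For $N\geq3$ the necessary and sufficient condition is $\int_0^1\omega(r)^2r^{-1}\id r<\infty$. For $N=2$ it is the strictly weaker condition $\omega(r)^2\log(1/r)\to0$. For exponential cusps, where $\omega(r)=|\log r|^{-\alpha}$, we obtain the exact range $\alpha>1/2$ and the optimal heat kernel bound $C\exp(Ct^{-1/(2\alpha-1)})$; Mason proved a weaker bound for $\alpha>1$. Finally, whenever the integral diverges, we construct a domain in $\R^3$ with modulus $\omega$ which has an unbounded Neumann eigenfunction.
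\end{abstract}

\section{Introduction}

If the boundary of a bounded domain $\Omega\subset\rn$ is locally the graph of a continuous function, then the Neumann Laplacian $H$ has compact resolvent. Pointwise information is harder to obtain. The usual source of it is {\em ultracontractivity}, the property that $e^{-Ht}$ maps $L^2$ into $L^\infty$ for every $t>0$. Whether this holds depends on the modulus of continuity $\omega$ of the graphs.

For $\omega(r)=r^\gamma$, Burenkov and Davies \cite{BD} showed that the heat kernel is $O(t^{-(N-1+\gamma)/(2\gamma)})$ and that this order is sharp. Exponential cusps admit no polynomial bound; see \cite[Section 4.6]{Ba} for a recent example. Mason \cite[Theorem 2.1 and Corollary 4.4]{M} treated them by combining a logarithmic Sobolev inequality with a Hardy inequality. For $\omega(r)=|\log r|^{-\alpha}$ with $\alpha>1$, that paper bounds the heat kernel by $C\exp(Ct^{-1/(\gamma-1)})$ for every $\gamma\in(1,\alpha)$, and asks what happens for other $\alpha$. Netrusov and Safarov \cite{NS} later estimated the eigenvalue counting function for all continuous boundaries. This controls the trace of the semigroup but not the supremum of its kernel.

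There are also general criteria. Ultracontractivity follows from suitable Nash or super--Poincar\'e inequalities \cite{C,W}, and Cianchi and Maz'ya \cite{CM} gave an isocapacitary condition for the boundedness of eigenfunctions. Their condition is sharp among manifolds with a given isocapacitary function. That does not decide which moduli are admissible for Euclidean graph domains.

Here we answer this question for every modulus and in every dimension. If $N\geq3$, all domains with modulus $\omega$ have ultracontractive Neumann semigroups if and only if
\begin{align}\label{eqn:dini}
\int_0^1\frac{\omega(r)^2}{r}\id r<\infty .
\end{align}
If $N=2$, the necessary and sufficient condition is instead
\begin{align}\label{eqn:planar}
\lim_{r\to0}\omega(r)^2\log(1/r)=0 .
\end{align}
Condition (\ref{eqn:dini}) implies (\ref{eqn:planar}), and the modulus $(|\log r|\log|\log r|)^{-1/2}$ separates the two.

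In section \ref{sect:nash} we show that (\ref{eqn:dini}) is sufficient (Theorem \ref{thm:upper}) and give an example which shows that (\ref{eqn:planar}) is necessary (Theorem \ref{thm:spikes}). The methods there are standard: we use Nash's argument and a partition of the kind used in \cite{NS}. Section \ref{sect:plane} closes the gap in the plane by a maximum principle (Theorem \ref{thm:plane}). In section \ref{sect:log} we return to exponential cusps. Corollary \ref{cor:log} replaces Mason's range by $\alpha>1/2$ and the exponent by $1/(2\alpha-1)$, and shows that both are optimal.

The main construction is in section \ref{sect:example}, where we prove that (\ref{eqn:dini}) is necessary for $N\geq3$, even for the boundedness of individual eigenfunctions (Theorem \ref{thm:main} and Corollary \ref{cor:main}). When (\ref{eqn:dini}) holds, the same domain shows that our bound on the logarithm of the heat kernel is sharp up to constants. We do not try to find the best constants.

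\section{Super--Poincar\'e Inequalities}\label{sect:nash}

Let $\Omega\subset\rn$, $N\geq2$, be a bounded domain. All functions are real. The operator $H$ is defined by the form
\[
Q(f,\phi)=\int_\Omega\nabla f\cdot\nabla\phi,\qquad f,\phi\in W^{1,2}(\Omega),
\]
and we write $Q(f)=Q(f,f)$. The semigroup $e^{-Ht}$ preserves positivity and constants, and is a contraction on each $L^p$. If $K$ is its kernel we put
\[
k(t):=\sup_{x,y}K(t,x,y)=\sup_xK(t,x,x)=\|e^{-Ht/2}\|_{L^1\to L^2}^2 .
\]
Ultracontractivity means that $k(t)<\infty$ for all $t>0$; see \cite[Chapter 2]{D}. The letters $c,C$ denote positive constants which may depend on $\Omega$ and $\omega$ and may change from line to line.

\begin{definition}\label{def:reg}
A {\em modulus} is a continuous, concave, strictly increasing function $\omega$ on $[0,\infty)$ with $\omega(0)=0$. A bounded domain $\Omega$ is {\em $\omega$--regular} if every $a\in\bd$ has, after a rigid motion taking $a$ to $0$, a neighbourhood $U=(-\delta,\delta)^{N-1}\times(-\delta',\delta')$ such that
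\[
\Omega\cap U=\{(x',x_N)\in U:x_N<g(x')\},
\]
where $|g|\leq\delta'/2$ and $|g(x')-g(y')|\leq A\,\omega(|x'-y'|)$ for some constant $A$.
\end{definition}

We often use that $\omega(r)/r$ is non--increasing. In particular $\omega(2r)\leq2\omega(r)$, and $r\leq C\omega(r)$ for $r\leq1$. On an $\omega$--regular domain the restrictions of smooth functions on $\rn$ are dense in $W^{1,2}$ \cite[Theorem 3.18]{A}. Also $H$ has discrete spectrum \cite[Remark 1.4]{NS}; we denote its eigenvalues by $\lambda_n$ and its orthonormal eigenfunctions by $f_n$.

Our bounds are expressed through the functions
\[
v(r):=r^{N-1}\omega(r),\qquad S(r):=\int_0^r\frac{\omega(\tau)^2}{\tau}\id\tau,\qquad
M(t):=\sup_{0<r\leq1}\frac{e^{-t/\omega(r)^2}}{v(r)} .
\]
When (\ref{eqn:dini}) holds, $\rho$ denotes the inverse function of $S$.

\begin{lemma}\label{lem:sp}
Let $\Omega$ be $\omega$--regular. There exist $r_0,C_0>0$ such that
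\[
\|f\|_2^2\leq C_0\,\omega(r)^2Q(f)+C_0\,v(r)^{-1}\|f\|_1^2
\]
for all $f\in W^{1,2}(\Omega)$ and $0<r\leq r_0$.
\end{lemma}

\Proof The domain is a finite union of sets $\Omega\cap U$ as in Definition \ref{def:reg} and of boxes, which have the same form with $g$ constant. It is enough to treat one such set.

Put $\ell=\omega(r)$ and divide the base into equal cubes $q$ with side between $r$ and $2r$. Divide $q\times(-\delta',\inf_qg)$ into boxes with height between $\ell$ and $2\ell$. Each box $P$ has diameter at most $C\ell$ and volume at least $v(r)$, so the Poincar\'e inequality gives
\[
\int_Pf^2\leq C\ell^2\int_P|\nabla f|^2+v(r)^{-1}\Big(\int_P|f|\Big)^2 .
\]
Let $P$ be the highest box over $q$ and let $T$ be the part of $\Omega\cap U$ above it. The oscillation of $g$ on $q$ is at most $C\ell$. Integration along vertical lines therefore gives
\[
\int_Tf^2\leq C\int_Pf^2+C\ell^2\int_{P\cup T}|\partial_Nf|^2 .
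\]
Summing these inequalities proves the lemma. \Endproof

\begin{theorem}\label{thm:upper}
Let $N\geq2$ and suppose that (\ref{eqn:dini}) holds. Then every $\omega$--regular domain satisfies
\[
k(t)\leq\frac{C}{v(\rho(ct))}\leq C'\rho(ct)^{-N},\qquad0<t\leq1 .
\]
\end{theorem}

\Proof Let $f\in L^2$ with $\|f\|_1=1$, and put $Y(t)=\|e^{-Ht}f\|_2^2$. Then $Y'=-2Q(e^{-Ht}f)$. Fix $r\leq r_0$, and for $j\geq0$ put $\tau_j=2^{-j}r$ and $Y_j=2C_0/v(\tau_j)$. These numbers increase to infinity, and $Y_{j+1}\leq2^NY_j$.

While $Y\geq Y_j$, Lemma \ref{lem:sp} gives $(\log Y)'\leq-1/(C_0\omega(\tau_j)^2)$. The time which $Y$ spends in $[Y_j,Y_{j+1}]$ is thus at most
\[
C_0N(\log2)\,\omega(\tau_j)^2\leq4C_0N\big(S(\tau_j)-S(\tau_{j+1})\big).
\]
Hence $Y(t)\leq Y_0$ for $t\geq4C_0NS(r)$, and so $k(t)\leq2C_0/v(r)$ for $t\geq8C_0NS(r)$. Take $r=\rho(ct)$, with $c$ so small that $8C_0Nc\leq1$ and $\rho(c)\leq r_0$. \Endproof

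For $\omega(r)=r^\gamma$ this is the bound of \cite{BD}.

\subsection{Lower Bounds}

\begin{lemma}\label{lem:test}
Suppose that $0\neq\phi\in W^{1,2}(\Omega)$ vanishes outside a set $E$ and that $Q(\phi)\leq\lambda\|\phi\|_2^2$. Then $k(t)\geq|E|^{-1}e^{-\lambda t}$. In particular $k(t)\geq ct^{-N/2}$ for $0<t\leq1$.
\end{lemma}

\Proof By the spectral theorem and Jensen's inequality,
\[
e^{-\lambda t}\|\phi\|_2^2\leq\langle e^{-Ht}\phi,\phi\rangle\leq k(t)\|\phi\|_1^2\leq k(t)|E|\,\|\phi\|_2^2 .
\]
For the last statement use a bump function on a ball of radius $c\sqrt t$. \Endproof

\begin{theorem}\label{thm:spikes}
For every $N\geq2$ and every modulus $\omega$ there is an $\omega$--regular domain with $k(t)\geq cM(Ct)$ for all $t>0$.
\end{theorem}

\Proof For $j\geq3$ put $r_j=2^{-j}$ and $a_j=(3r_j,0,\dots,0)\in\R^{N-1}$. Define
\[
g(x')=\sup_{j\geq3}\,\omega(r_j)\big(1-|x'-a_j|/r_j\big)_+
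\]
and let $\Omega=\{x:x'\in(-1,1)^{N-1},\ -1<x_N<g(x')\}$. Over a distance $d$ the $j$th function changes by at most $\omega(r_j)\min(1,d/r_j)\leq\omega(d)$. So $\Omega$ is $\omega$--regular.

The set $\Omega\cap\{x_N>0\}$ is a union of disjoint cones. Let $\phi=x_N$ on the $j$th cone and $\phi=0$ elsewhere. Lemma \ref{lem:test} gives $k(t)\geq cv(r_j)^{-1}\exp(-Ct/\omega(r_j)^2)$. The result follows because for each $r\leq1$ there is a $j\geq3$ with $r/8\leq r_j\leq r$. \Endproof

Since $cr^N\leq v(r)\leq Cr$ for $r\leq1$, the function $M(t)$ is finite for all $t>0$ if and only if (\ref{eqn:planar}) holds.

\section{Planar Domains}\label{sect:plane}

In the plane a function of finite energy is bounded on most line segments, and segments suffice to cut out a neighbourhood of any point. This is the idea behind the Courant--Lebesgue lemma. We combine it with a barrier which depends only on the height.

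\begin{lemma}\label{lem:max}
Let $\Omega\subset\R^2$ be $\omega$--regular. There exist $r_0\in(0,1]$ and $c,C>0$ with the following property. Let $0<r\leq r_0$ and $0<\mu\leq c\,\omega(r)^{-2}$. Let $0\leq W\in W^{1,2}(\Omega)$ be continuous in $\Omega$, and suppose that
\[
Q(W,\phi)\leq\mu\int_\Omega W\phi\qquad\text{for all }0\leq\phi\in W^{1,2}(\Omega).
\]
Then $\|W\|_\infty^2\leq Cv(r)^{-1}\|W\|_2^2$.
\end{lemma}

\Proof Cover $\bd$ by finitely many neighbourhoods $U$. Put $\ell=A'\omega(r)$, with $A'$ so large that $\ell\geq r$ and each boundary function oscillates by at most $\ell$ on intervals of length $4r$. Choose $c$ so that $49\ell^2\mu\leq1$. Taking $\phi=W$ shows that $\ell^2Q(W)\leq\|W\|_2^2$.

Fix a point of $\Omega$. If $r_0$ is small, the disc of radius $10\ell$ about it lies either in $\Omega$ or in one of the sets $U$. In the latter case we use the axes of $U$. Move the origin to the chosen point. If the rectangle $(-2r,2r)\times(-3\ell,3\ell)$ lies in $\Omega$, call it $P$. Otherwise $-\ell<g<4\ell$ on $(-2r,2r)$, and we put
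\[
P=\{x:|x_1|<2r,\ -3\ell<x_2<g(x_1)\}.
\]
In both cases the vertical sections of $P$ have length between $2\ell$ and $7\ell$.

On a segment $I$ we have $\sup_IW^2\leq2|I|^{-1}\int_IW^2+2|I|\int_I|W'|^2$. By Fubini's theorem we can choose two vertical sections of $P$, with $x_1\in(-2r,-r)$ and $x_1\in(r,2r)$, and a horizontal section with $x_2\in(-3\ell,-2\ell)$, on which
\[
W^2\leq m^2:=C(r\ell)^{-1}\|W\|_2^2 .
\]
In the first case we also choose such a section with $x_2\in(2\ell,3\ell)$. Let $R$ be the part of $P$ which these sections cut out around the origin. Then $W\leq m$ on $\Omega\cap\partial R$.

Put $\Psi(x_2)=2-(4\ell-x_2)^2/(49\ell^2)$. On $R$ we have $1\leq\Psi\leq2$, $\Psi'\geq0$ and $-\Psi''\geq\mu\Psi$. The function $\phi=(W-m\Psi)_+1_R$ lies in $W^{1,2}(\Omega)$ and vanishes at the bottom of $R$. Integrate by parts on vertical lines. The term at the top is non--negative, so $\int\Psi'\partial_2\phi\geq\mu\int\Psi\phi$. Hence
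\[
Q(\phi)=Q(W,\phi)-m\int\Psi'\partial_2\phi\leq\mu\int\phi^2\leq\frac{49\ell^2\mu}{2}Q(\phi)\leq\frac12Q(\phi).
\]
Thus $\phi=0$ and $W(0)\leq2m$. \Endproof

\begin{theorem}\label{thm:plane}
Let $\omega$ be any modulus and let $\Omega\subset\R^2$ be $\omega$--regular. Then all eigenfunctions are bounded, and
\begin{align}\label{eqn:spectral}
e_\lambda(x):=\sum_{\lambda_n\leq\lambda}f_n(x)^2\leq\frac{C}{v(r)}
\end{align}
whenever $0<r\leq r_0$ and $0<\lambda\leq c\,\omega(r)^{-2}$. Moreover
\[
k(t)\leq C\big(1+M(ct)\big),\qquad t>0 .
\]
The semigroup is ultracontractive on every $\omega$--regular planar domain if and only if (\ref{eqn:planar}) holds.
\end{theorem}

\Proof For $f$ in the domain of $H$ we have $|f|-e^{-Ht}|f|\leq|f-e^{-Ht}f|$. Dividing by $t$ and letting $t\to0$ gives Kato's inequality $Q(|f|,\phi)\leq\int|Hf|\phi$ for $0\leq\phi\in W^{1,2}$.

Let $f$ be a linear combination of eigenfunctions with $\lambda_n\leq\lambda$, and put
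\[
W=\sum_{j=0}^\infty(2\lambda)^{-j}|H^jf| .
\]
The series converges in $W^{1,2}$ and locally uniformly. We have $|f|\leq W$ and $\|W\|_2\leq2\|f\|_2$. By Kato's inequality, Lemma \ref{lem:max} applies with $\mu=2\lambda$. So $\|f\|_\infty^2\leq Cv(r)^{-1}\|f\|_2^2$, and the supremum over $f$ gives (\ref{eqn:spectral}). Next,
\[
K(t,x,x)=t\int_0^\infty e^{-\lambda t}e_\lambda(x)\id\lambda\leq2\sup_{\lambda>0}e^{-\lambda t/2}e_\lambda(x).
\]
Apply (\ref{eqn:spectral}) with $r=r_0$ if $\lambda\leq c\,\omega(r_0)^{-2}$, and with $r$ given by $\lambda=c\,\omega(r)^{-2}$ otherwise. This proves the bound on $k$. The last statement follows from this bound and Theorem \ref{thm:spikes}. \Endproof

\section{Logarithmic Moduli}\label{sect:log}

For $\alpha>0$ let $\omega_\alpha(r)=|\log r|^{-\alpha}$ when $0<r\leq e^{-\alpha-1}$, and continue $\omega_\alpha$ by its tangent line. This is a modulus. Apart from the normalisation of the charts, the $\omega_\alpha$--regular domains are the $(\log,\alpha)$ regular domains of \cite{M}.

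\begin{corollary}\label{cor:log}
Let $N\geq2$.
\begin{enumerate}
\item If $\alpha>1/2$, every $\omega_\alpha$--regular domain satisfies
\[
k(t)\leq C\exp\big(Ct^{-1/(2\alpha-1)}\big),\qquad0<t\leq1,
\]
and there is one with $k(t)\geq c\exp(ct^{-1/(2\alpha-1)})$ for $0<t\leq1$.
\item If $\alpha=1/2$, there is an $\omega_\alpha$--regular domain with $k(t)=\infty$ for small $t$. When $N=2$, every such domain has $k(t)<\infty$ for large $t$.
\item If $\alpha<1/2$, there is an $\omega_\alpha$--regular domain with $k(t)=\infty$ for all $t$.
\end{enumerate}
\end{corollary}

\Proof For $\alpha>1/2$ and small $r$ we have $S(r)=|\log r|^{1-2\alpha}/(2\alpha-1)$, so Theorem \ref{thm:upper} gives the upper bound. For any $\alpha$, and $r=e^{-L}$ with $L$ large,
\[
\log\big(v(r)^{-1}e^{-t/\omega_\alpha(r)^2}\big)=(N-1)L+\alpha\log L-tL^{2\alpha}.
\]
If $\alpha>1/2$ and $t$ is small, this is at least $L/2$ at $L=(2t)^{-1/(2\alpha-1)}$. If $\alpha=1/2$, it is bounded above exactly when $t>N-1$. If $\alpha<1/2$, it is never bounded above. Now use Theorems \ref{thm:spikes} and \ref{thm:plane}. \Endproof

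\begin{remark}
For $\alpha>1/2$, part 1 and the equivalence in \cite[Theorem 2.1]{M} give the logarithmic Sobolev inequality
\[
\int_\Omega f^2\log f\leq\ep Q(f)+C\ep^{-1/(2\alpha-1)}\|f\|_2^2+\|f\|_2^2\log\|f\|_2
\]
for $0\leq f\in W^{1,2}(\Omega)$ and $0<\ep<1$. The same equivalence shows that the power of $\ep$ is optimal.
\end{remark}

\section{A Three Dimensional Example}\label{sect:example}

Let $\omega$ be any modulus. The following picture motivates our construction but is not used in the proofs. In a thin layer of variable thickness $w$, reflected Brownian motion behaves like a planar diffusion with drift $\nabla\log w$. (Thin structures are used to produce drifts in \cite{BB}, for example.) We remove from a solid cylinder a sequence of tilted walls which accumulate at a boundary circle in the plane $z=0$. The walls drive the particle around the cylinder and towards its rim. A typical wall delays it for a time of order $\omega(z)^2$, while $\log z$ increases by a constant. These delays add up to the integral in (\ref{eqn:dini}). The particle can bypass the walls by moving towards the axis, so we include a hierarchy of rarer, deeper and steeper walls which return it to the rim.

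\subsection{The Domain}

Write points of $\R^3$ as $(p,z)$, with $p=e^s(\cos\theta,\sin\theta)$, and put $\sigma=\theta+2s$. The domain will be
\begin{align}\label{eqn:domain}
\Omega=\big\{(p,z):-1<z<3,\ s<g\big(\sigma,\min(|z|,|z-2|)\big)\big\},
\end{align}
with the axis $p=0$ included. Here $g\leq0$ is $2\pi$--periodic in $\sigma$. It vanishes except on certain intervals of $z$, which we call {\em blocks}. The symmetry about $z=1$ is needed only to produce an eigenfunction.

A block has two parameters, $h=(\pi/12)4^{-j}$ and $J=4^I$, where $j,I\geq0$ are integers. When working with a block we use the coordinates
\[
x=\theta/h,\qquad y=1+s/h,
\]
and write $D=(\partial_x,\partial_y)$. Note that $x$ is defined modulo a multiple of $24$. These coordinates are conformal. For functions of $p$,
\begin{align}\label{eqn:conformal}
\Delta f=h^{-2}e^{-2s}(\partial_x^2+\partial_y^2)f,\qquad\nabla f\cdot\nabla\tilde f=h^{-2}e^{-2s}Df\cdot D\tilde f .
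\end{align}

We list the walls of the block as follows. For $q=1,\dots,J$ in turn, and for each $i\geq0$ such that $4^i$ divides $q$, add to the list a pair of consecutive walls of {\em type} $i$. The first has {\em shift} $0$ and the second has shift $12$. There are $4^{I-i}$ pairs of type $i$ for $0\leq i\leq I$. If the $m$th wall has type $i$, we denote its shift by $a_m$ and put
\[
b_m=2^{-i-3},\qquad L_m=2^i\Lambda .
\]
Here $\Lambda\geq2$ is an absolute constant, fixed in Lemma \ref{lem:drift}.

Assign to the walls, in increasing order, adjacent intervals of length $30L_m$ on the $\log z$ axis. Together these intervals form the block. Their total length is at most $120\Lambda J$. Parametrise the $m$th interval by $z=z_me^{L_m\zeta}$ with $|\zeta|\leq15$. Define $\eta\in[-12,12)$ by
\[
\eta\equiv\sigma/h-a_m=x+2(y-1)-a_m\pmod{24}.
\]
On the $m$th interval we set
\[
g=h\big(\min(\gamma,1)-1\big),\qquad\gamma=\max\big\{\eta-\zeta,\ \zeta-\eta+2b_m+(|\eta|-9)_+\big\}.
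\]
We have $\gamma\geq b_m+\frac12(|\eta|-9)_+$ and $\gamma\geq|\zeta-\eta|$. So $g=0$ if $|\eta|\geq11$ or $|\zeta|\geq12$. Thus $g$ is Lipschitz on the block, vanishes at its ends, and satisfies
\begin{align}\label{eqn:g}
-h<g\leq0,\qquad|\partial_\sigma g|\leq2,\qquad|\partial_zg|\leq h/z .
\end{align}

The $m$th {\em wall} is the set which this removes from the cylinder $\{|p|<1\}$, namely
\[
\big\{y<1,\quad\eta-y\leq\zeta\leq\eta+y-2b_m-(|\eta|-9)_+\big\}.
\]
On it $y\geq b_m$ and $|\zeta|\leq12$. Over its projection to the $p$--plane it has the form $Z_m^-(p)\leq z\leq Z_m^+(p)$. Since $D\eta=(1,2)$, we have
\begin{align}\label{eqn:faces}
D\log Z_m^-=L_m(1,1),\qquad|D\log Z_m^+|\leq6L_m .
\end{align}
If $l<m$ then, wherever both functions are defined,
\begin{align}\label{eqn:gap}
Z_l^+\leq e^{-3(L_l+L_m)}Z_m^- .
\end{align}

It remains to place the blocks. Put $h_j=(\pi/12)4^{-j}$. For $j\geq j_0$ define $\ell_j$ by $\omega(e^{-\ell_j})=h_j$, where $j_0$ is so large that $\ell_{j_0}\geq2$. Put $d_j=\ell_{j+1}-\ell_j$. If $d_j<240\Lambda$, set $J_j=0$; there is then no $j$th block. Otherwise let $J_j$ be the largest power of $4$ with $240\Lambda J_j\leq d_j$, and place a block with parameters $h_j,J_j$ and lower end $z=e^{-\ell_{j+1}}$.

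The $j$th block lies in $-\ell_{j+1}\leq\log z\leq-\ell_{j+1}+d_j/2$, so the blocks are disjoint. On the $j$th block
\begin{align}\label{eqn:place}
z\leq e^{-\ell_{j+1}/2}<1/2,\qquad h_j\leq4\omega(z),\qquad J_j\leq\ell_{j+1}.
\end{align}
Also, for every $j\geq j_0$,
\begin{align}\label{eqn:count}
\int_{e^{-\ell_{j+1}}}^{e^{-\ell_j}}\frac{\omega(r)^2}{r}\id r\leq h_j^2d_j\leq960\Lambda h_j^2(J_j+1).
\end{align}

\begin{lemma}\label{lem:regular}
The domain (\ref{eqn:domain}) is $\omega$--regular. So is $\Omega\times(0,1)^{N-3}$ for $N>3$.
\end{lemma}

\Proof By (\ref{eqn:g}) and (\ref{eqn:place}), $|g|\leq4\omega(z)$ and $|\partial_zg|\leq4\omega(z)/z$. Let $0\leq z<z'$ and $d=z'-z$. If $d\leq z$, the second bound gives $|g(\sigma,z')-g(\sigma,z)|\leq4d\omega(z)/z\leq4\omega(d)$. If $d>z$, the first bounds this difference by $4\omega(2d)\leq8\omega(d)$. So $g$ has modulus $C\omega$.

Suppose that near a boundary point a domain equals $\{G<0\}$, where $G$ has modulus $C\omega$ and increases at a rate at least $c$ in a fixed direction $e$. Then the zero set of $G$ is a graph in the direction $e$, with modulus $(C/c)\omega$.

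At a point of $\bd$ with $-1<z<3$, take $G=s-g$. Let $e$ be the tangent at that point to the spiral on which $\sigma$ and $z$ are constant, directed towards increasing $s$. Nearby we have $\partial_es\geq c$ and $|\partial_e\sigma|\leq c/4$. By (\ref{eqn:g}), $G$ increases at a rate at least $c/2$. Near $z=-1$ and $z=3$ the domain is an ordinary finite cylinder, and has Lipschitz defining functions of the required kind. So does a cube. For the product of $\Omega$ and a cube, at a point where both factors are at their boundaries, take the maximum of the two defining functions and the sum of the two directions. \Endproof

\subsection{Construction of a Subsolution}

Fix the following smooth functions, independently of all parameters.
\begin{itemize}
\item $\chi\geq0$ has period $24$, is supported in $(-7,7)+24\mathbb{Z}$, and satisfies $\chi(x)+\chi(x-12)=1$.
\item $\beta_0$ is non--decreasing, equals $0$ for $y\leq1/4$, and equals $1$ for $y\geq1/2$. For $i\geq1$ put $\beta_i(y)=\beta_0(2^iy)-\beta_0(2^{i-1}y)$, which is non--negative and supported in $[2^{-i-2},2^{-i}]$. Then $\sum_{i\geq0}\beta_i=1$ for $y>0$.
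\item $\psi$ is non--increasing on $(0,\infty)$, equals $y^{-2}$ for $y\leq1/2$, and equals $0$ for $y\geq3/4$.
\item $\Phi$ is convex, vanishes on $(-\infty,0]$, and satisfies $0\leq\Phi'\leq1$ and $\Phi(\tau)\geq\tau-1/2$.
\end{itemize}
Consider one block. If its $m$th wall has type $i$, define for $0<y\leq1$
\[
B_m=4^i\beta_i(y)\chi(x-a_m),\qquad V_m=-\Gamma\psi(y)+\sum_{l\geq m}B_l ,
\]
where the sum runs over walls of this block.

\begin{lemma}\label{lem:drift}
There are absolute constants $\Gamma\geq1$, $\Lambda\geq2$ and $C_1$ such that
\[
(\partial_x^2+\partial_y^2)V_m+\big(L_m(1,1)+E\big)\cdot DV_m\geq-C_1,\qquad|DV_m|\leq C_1y^{-3}
\]
whenever $b_m\leq y\leq1$ and $E\in\R^2$ satisfies $|E|\leq1$.
\end{lemma}

\Proof Suppose that the $m$th wall was listed at step $q$. Let $\nu_i(x)$ be the sum of $\chi(x-a_l)$ over the walls $l\geq m$ of type $i$. Each complete pair contributes $1$. So $\nu_i$ is constant, unless the $m$th wall is the second of a pair of type $i$; in that case $\nu_i$ is a constant plus $\chi(x-12)$. Counting the multiples of $4^i$ in $(q,J]$ gives
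\[
|4^i\nu_i-(J-q)|\leq2\cdot4^i .
\]
This also holds for $i>I$, when $\nu_i=0$. We can write
\[
V_m=J-q-\Gamma\psi+R,\qquad R=\sum_{i\geq0}\beta_i(y)\big(4^i\nu_i(x)-(J-q)\big).
\]
Each $y\in(0,1]$ lies in the support of at most three $\beta_i$, and for these $2^i\leq1/y$. Hence, with an absolute constant $C_2$ which does not involve $\Gamma$ or $\Lambda$,
\[
|DR|\leq C_2y^{-3},\qquad|(\partial_x^2+\partial_y^2)R|\leq C_2y^{-4}.
\]
Put $\Gamma=2C_2+1$ and $\Lambda=8(6\Gamma+C_2)$. The bound on $DV_m$ follows.

Let $b_m\leq y\leq1/2$. The first order term is at least
\[
2\Gamma(L_m-1)y^{-3}-(\sqrt2L_m+1)C_2y^{-3}\geq L_m(\Gamma-2C_2)y^{-3}=L_my^{-3}.
\]
The second order term is at least $-(6\Gamma+C_2)y^{-4}$. Their sum is non--negative, because $L_my\geq L_mb_m=\Lambda/8$.

Let $1/2<y\leq1$. The second order term is bounded, and $-\Gamma\psi$ makes a non--negative contribution to the first order term. Finally $R=\nu_0(x)-(J-q)$ is constant unless the $m$th wall has type $0$. In that case $L_m=\Lambda$, so the contribution of $R$ is bounded by an absolute constant. \Endproof

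We now attach a function $u_j$ on $\Omega$ to the $j$th block. For $y>0$ and $|z|<1$ put
\[
V(p,z)=-\Gamma\psi(y)+\sum_{m:\,|z|<Z_m^-(p)}B_m(p),\qquad u_j=\frac{h_j^2}{2C_1}\Phi(V).
\]
The sum is over the walls of the block which lie directly above $(p,|z|)$. Put $u_j=0$ elsewhere, and put $u_j\equiv0$ if $J_j=0$.

Since $\sum_mB_m=J_j\sum_{i\leq I}\beta_i\leq J_j$, the function $u_j$ vanishes for $y$ near $0$. It also vanishes when $|z|$ is above the block. On the support of $B_m$ we have $|\eta|<9$ and $y\geq2b_m$. There the $m$th wall is present and has thickness at least $2b_m$ in $\zeta$. The jump of $V$ across the wall can therefore be smoothed out inside the wall, and so $u_j$ extends smoothly to a neighbourhood of $\overline\Omega$. In $\Omega$ we have $\partial_zu_j=0$. Finally,
\begin{align}\label{eqn:flat}
u_j=\|u_j\|_\infty=\frac{h_j^2\Phi(J_j)}{2C_1}\geq\frac{h_j^2J_j}{4C_1}\qquad\text{where }s>-h_j/4\text{ and }|z|<e^{-\ell_{j+1}} .
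\end{align}

\begin{lemma}\label{lem:weak}
There are bounded functions $\Theta_j$ and $F_j$ such that
\[
Q(u_j,\phi)=\int_\Omega\Theta_j\phi+\int_\Omega F_j\,\partial_z\phi\qquad\text{for all }\phi\in W^{1,2}(\Omega),
\]
with $\Theta_j\leq1$ and $|F_j|\leq CJ_j^2|z|$, where $C$ is absolute. Both functions vanish outside a set $A_j\subset\{|z|\leq e^{-\ell_{j+1}/2}\}$, and the sets $A_j$ are disjoint.
\end{lemma}

\Proof By symmetry it is enough to prove the identity with all integrals taken over $\Omega^+=\Omega\cap\{0<z<1\}$. A {\em fibre} over $p$ is a component $(z_-,z_+)$ of $\{z:(p,z)\in\Omega^+\}$. Only finitely many walls lie over any compact subset of the open unit disc. We ignore the null set of $p$ which lie on the boundary of the projection of a wall. For other $p$ the ends $z_\pm$ are locally Lipschitz in $p$.

Call a fibre {\em active} if $z_+=Z_m^-$ for a wall $m$ of the $j$th block, and either $z_-=0$ or $z_-=Z_l^+$ for a wall $l<m$ of the same block. Let $A_j$ be the union of the active fibres and their reflections in $z=0$. The upper end of a fibre determines the block, so the $A_j$ are disjoint.

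Near a fibre which is not active, $u_j$ is constant. Indeed, if no wall of the $j$th block lies above the fibre, then $u_j=0$. Otherwise one end of the fibre is on a wall of a block $j'>j$. Then $s>-h_{j'}\geq-h_j/4$ and the fibre contains points below the $j$th block, so (\ref{eqn:flat}) applies.

Near an active fibre we have $V=V_m$ and $y\geq b_m$. Put $w=z_+-z_-$. By (\ref{eqn:faces}), $D\log w=L_m(1,1)+E$, where $E=0$ if $z_-=0$. Otherwise
\[
E=\frac{z_-}{w}(D\log z_+-D\log z_-),\qquad|E|\leq\frac{6(L_l+L_m)}{e^{3(L_l+L_m)}-1}\leq1,
\]
by (\ref{eqn:faces}) and (\ref{eqn:gap}). On the active fibres define
\[
\Theta_j=-\Delta u_j-\nabla u_j\cdot\nabla\log w .
\]
Lemma \ref{lem:drift}, (\ref{eqn:conformal}) and the properties of $\Phi$ give $\Theta_j\leq\frac12e^{-2s}\leq\frac12e^{\pi/6}<1$.

On each active fibre let $F_j$ be the affine function of $z$ with end values
\[
F_j(z_\pm)=-\nabla u_j\cdot\nabla z_\pm .
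\]
Then $\partial_zF_j=-\nabla u_j\cdot\nabla\log w$. All walls of the block have $L_m\leq\Lambda J_j^{1/2}$ and $b_m\geq J_j^{-1/2}/8$. So Lemma \ref{lem:drift} and (\ref{eqn:faces}) give $|F_j(z_\pm)|\leq CJ_j^2z_\pm$. Hence $|F_j|\leq CJ_j^2z$ along the fibre. Put $\Theta_j=F_j=0$ on the other fibres.

By density we may assume that $\phi$ is smooth on $\R^3$. By (\ref{eqn:flat}), $\nabla u_j$ vanishes near the circle $\{|p|=1,\ z=0\}$. Away from this circle $\Omega^+$ has a Lipschitz boundary, so the divergence theorem applies to $\phi\nabla u_j$. The normal derivative of $u_j$ vanishes on $z=0$ and $z=1$. It also vanishes on $|p|=1$, because $\partial_yV=0$ for $y>3/4$. The rest of the boundary consists of the faces of the walls. The outward vector area element is $(-\nabla z_+,1)\id p$ at the upper end of a fibre and $(\nabla z_-,-1)\id p$ at the lower end. Therefore
\begin{align*}
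\int_{\Omega^+}\nabla u_j\cdot\nabla\phi&=-\int_{\Omega^+}\phi\,\Delta u_j+\int\sum_{\text{fibres}}\big[F_j\phi\big]_{z_-}^{z_+}\id p\\
&=\int_{\Omega^+}(-\Delta u_j+\partial_zF_j)\phi+\int_{\Omega^+}F_j\,\partial_z\phi ,
\end{align*}
which is the required identity. \Endproof

\subsection{Failure of Ultracontractivity}

We first show that the term containing $F_j$ has only a small effect.

\begin{lemma}\label{lem:compare}
Let $F$ vanish for $|z|\geq1$ and satisfy $|F|\leq\ep|z|^{1/2}$. Suppose that $u\in W^{1,2}(\Omega)$ and
\[
Q(u,\phi)\leq\int_\Omega\phi+\int_\Omega F\,\partial_z\phi\qquad\text{for all }0\leq\phi\in W^{1,2}(\Omega).
\]
Then $u\leq e^{-Ht}u+(1+C\ep)t+C\ep$ for all $t>0$.
\end{lemma}

\Proof We claim that
\begin{align}\label{eqn:sobolev}
\|z\phi\|_{L^6(\Omega^+)}\leq C\|\phi\|_{W^{1,2}} .
\end{align}
Put $\tau=s-g(\sigma,z)$. The coordinates $(\sigma,\tau,z)$ map the part of $\Omega^+$ where $\tau>-1$ onto $(\R/2\pi\mathbb{Z})\times(-1,0)\times(0,1)$. The map is locally bi--Lipschitz, and its Jacobian is bounded above and below. By (\ref{eqn:g}), $\partial_\sigma g$ and $z\partial_zg$ are bounded. The gradient of $z\phi$ in the new coordinates is thus at most $C(|\phi|+|\nabla\phi|)$, and the ordinary Sobolev inequality applies. The rest of $\Omega^+$ lies in the cylinder $\{s<-1/2,\ 0<z<1\}\subset\Omega$, where it applies as well. This proves (\ref{eqn:sobolev}).

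Let $\mu$ be the measure on $\Omega$ with density $|z|1_{\{|z|<1\}}$. We have $|z||\phi|^{8/3}=(|z\phi|^6)^{1/6}(\phi^2)^{5/6}$. So H\"older's inequality, (\ref{eqn:sobolev}) and its reflection in $z=0$ give
\[
\|\phi\|_{L^{8/3}(\mu)}\leq C\|\phi\|_{W^{1,2}} .
\]

Let $X\in W^{1,2}(\Omega)$ be the solution of
\[
Q(X,\phi)+\int X\phi=\int F\,\partial_z\phi\qquad\text{for all }\phi\in W^{1,2}(\Omega).
\]
Put $a(\lambda)=\mu\{X>\lambda\}$ for $\lambda\geq0$. Testing with $(X-\lambda)_+$ gives
\begin{align}\label{eqn:level}
\|(X-\lambda)_+\|_{W^{1,2}}\leq\ep\,a(\lambda)^{1/2}.
\end{align}
Consequently
\[
a(\lambda')\leq\Big(\frac{C\ep}{\lambda'-\lambda}\Big)^{8/3}a(\lambda)^{4/3},\qquad\lambda'>\lambda\geq0 .
\]
By Stampacchia's lemma \cite[Chapter II, Lemma B.1]{KS}, a non--negative, non--increasing function with this property vanishes at $\lambda=16C\ep\,a(0)^{1/8}$. Then (\ref{eqn:level}) shows that $X\leq C\ep$ on all of $\Omega$. The same argument applies to $-X$.

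It follows that $Q(u-X,\phi)\leq(1+C\ep)\int\phi$ for $0\leq\phi\in W^{1,2}$. For $0\leq\phi\in L^2$ we therefore have
\[
-\frac{\rm d}{{\rm d}t}\langle u-X,e^{-Ht}\phi\rangle=Q(u-X,e^{-Ht}\phi)\leq(1+C\ep)\int\phi .
\]
Integrating gives $u-X\leq e^{-Ht}(u-X)+(1+C\ep)t$. The lemma follows since $\|X\|_\infty\leq C\ep$. \Endproof

\begin{lemma}\label{lem:stay}
For $0<r\leq e^{-\ell_{j_0}}$ put $\Omega_r=\Omega\cap\{|z|\leq r^{1/2}\}$. There are constants $C_3,C_4\geq1$ such that, if $S(r)\geq C_3\omega(r)^2$, then
\[
\|e^{-Ht}1_{\Omega_r}\|_\infty\geq1-C_4\frac{t+r^{1/8}}{S(r)}\qquad\text{for all }t>0 .
\]
In particular the left side equals $1$ if $S(r)=\infty$.
\end{lemma}

\Proof Choose $j$ with $e^{-\ell_{j+1}}<r\leq e^{-\ell_j}$, and let $u=u_j+\dots+u_n$. This function is non--negative and vanishes outside $\Omega_r$. By Lemma \ref{lem:weak} and (\ref{eqn:place}), for $i\geq j$,
\[
|F_i|\leq C\ell_{i+1}^2e^{-\ell_{i+1}/4}|z|^{1/2}\leq Cr^{1/8}|z|^{1/2}.
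\]
The sets $A_i$ are disjoint, so Lemma \ref{lem:compare} applies to $u$ with $\ep=Cr^{1/8}$. It gives
\begin{align}\label{eqn:stay}
\|u\|_\infty\big(1-\|e^{-Ht}1_{\Omega_r}\|_\infty\big)\leq C(t+r^{1/8}),
\end{align}
with $C$ independent of $n$ and $r$.

By (\ref{eqn:flat}), the functions $u_j,\dots,u_n$ all take their maximum values near the circle $\{|p|=1,\ z=0\}$. Using (\ref{eqn:count}) and $h_j\leq4\omega(r)$, we obtain
\[
\lim_{n\to\infty}\|u\|_\infty\geq c\sum_{i\geq j}h_i^2J_i\geq cS(r)-C\omega(r)^2 .
\]
If $C_3$ is large, this is at least $cS(r)/2$. Let $n\to\infty$ in (\ref{eqn:stay}). \Endproof

\begin{theorem}\label{thm:main}
Let $N\geq3$ and let $\omega$ be any modulus. There is an $\omega$--regular domain in $\rn$ with the following properties.
\begin{enumerate}
\item If (\ref{eqn:dini}) fails, then $H$ has an unbounded eigenfunction, and $k(t)=\infty$ for every $t>0$.
\item If (\ref{eqn:dini}) holds, then $k(t)\geq c\,\rho(Ct)^{-c}$ for $0<t\leq1$.
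\end{enumerate}
\end{theorem}

\Proof For $N>3$ we take $\Omega\times(0,1)^{N-3}$ and consider functions which do not depend on the extra variables. By Lemma \ref{lem:regular} it is therefore enough to treat the domain (\ref{eqn:domain}).

1. Let $f$ minimise $Q(f)/\|f\|_2^2$ among functions which are odd about $z=1$. It is an eigenfunction of $H$, with eigenvalue $\lambda>0$. Replacing $f$ by $|f|\,{\rm sgn}(1-z)$, we may assume that $f\geq0$ for $z<1$. Near $z=\pm3/4$ the domain is a smooth cylinder. By the strong maximum principle and Hopf's lemma, $f\geq\delta$ on the two discs $z=\pm3/4$, for some $\delta>0$. The function $\phi=(\delta-f)_+1_{\{|z|<3/4\}}$ lies in $W^{1,2}(\Omega)$, and
\[
-Q(\phi)=Q(f,\phi)=\lambda\int f\phi\geq0 .
\]
So $\phi=0$. Thus $f\geq\delta$ on $\Omega_r$, where we take $r=e^{-\ell_{j_0}}$.

Suppose that $|f|\leq B$. Then $f\geq(B+\delta)1_{\Omega_r}-B$. Applying $e^{-Ht}$ and Lemma \ref{lem:stay} gives
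\[
Be^{-\lambda t}\geq(B+\delta)\|e^{-Ht}1_{\Omega_r}\|_\infty-B=\delta
\]
for all $t$, which is impossible. So $f$ is unbounded. Since $e^{-Ht}f=e^{-\lambda t}f$, we have $k(t)=\infty$ for every $t$.

2. It is enough to consider small $t$. Put $r_*=\rho(4C_4t)$. We distinguish three cases.

Suppose that $t\geq r_*^{1/16}$ and that some $r\in[r_*,r_*^{1/2}]$ satisfies $S(r)\geq C_3\omega(r)^2$. Then $r^{1/8}\leq t$ and $S(r)\geq4C_4t$. Lemma \ref{lem:stay} gives
\[
\tfrac12\leq\|e^{-Ht}1_{\Omega_r}\|_\infty\leq k(t)|\Omega_r|\leq2\pi r_*^{1/4}k(t),
\]
as required.

Suppose that there is no such $r$. Then $S(r)<C_3rS'(r)$ on $[r_*,r_*^{1/2}]$. Integration gives $4C_4t=S(r_*)\leq S(1)r_*^{1/(2C_3)}$, and the result follows from the bound $k(t)\geq ct^{-3/2}$ of Lemma \ref{lem:test}.

In the remaining case $t<r_*^{1/16}$, and the same bound applies. \Endproof

Theorems \ref{thm:upper} and \ref{thm:main} together give the following.

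\begin{corollary}\label{cor:main}
Let $N\geq3$ and let $\omega$ be a modulus. Each of the following statements is equivalent to (\ref{eqn:dini}).
\begin{enumerate}
\item The Neumann semigroup of every $\omega$--regular domain in $\rn$ is ultracontractive.
\item Every $\omega$--regular domain in $\rn$ has $k(t)<\infty$ for some $t>0$.
\item All Neumann eigenfunctions of all $\omega$--regular domains in $\rn$ are bounded.
\end{enumerate}
\end{corollary}

\begin{remark}
When (\ref{eqn:dini}) fails, Lemma \ref{lem:stay} also shows that reflected Brownian motion in (\ref{eqn:domain}) is not uniformly ergodic. So this is a trap domain in the sense of Burdzy, Chen and Marshall \cite{BCM}, although its boundary is locally a continuous graph. This already happens for $\omega(r)=|\log r|^{-1/2}$.
\end{remark}

\end{document}
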